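\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}

\title[The pair contact process with diffusion]
{Phase transition and exact decay \\ in the pair contact process with diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the pair contact process with diffusion, a lone particle can only walk,
while two adjacent particles may annihilate or produce a third. The physics
literature predicts an active phase, and an inactive phase in which the
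density decays like $t^{-1/2}$. The process is not monotone and does not
conserve parity, so the usual tools for proving this are unavailable. We show
that on $\ZZ$ both phases exist at every diffusion rate. The inactive phase
extends strictly beyond the mean-field threshold, and its boundary tends to
that threshold when diffusion is fast. In an explicit region we find the
exact asymptotics: the density is $(1+\theta)^{-1}(2\pi Dt)^{-1/2}$, where
$\theta$ is the extinction probability of a single pair, and the rescaled
configuration converges to a thinning of coalescing Brownian motions. The
amplitude therefore depends on the rates and is never that of pure
annihilation. The lower bound comes from \emph{ghosts}, which are released at
annihilations and can be made real at bounded cost.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

Place at most one particle on each site of $\ZZ$, and let the configuration
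evolve by the moves
\[
\begin{array}{lll}
10\leftrightarrow 01 & \text{at rate } D & \text{(diffusion)},\\
11\to 00 & \text{at rate } \lambda & \text{(annihilation)},\\
110\to111,\quad 011\to111 & \text{at rate } \sigma/2 \text{ each}
  & \text{(fission)}.
\end{array}
\]
All three rates are positive. This is the \emph{pair contact process with
diffusion} (PCPD). Write $\rho(t)$ for the density of particles at time~$t$.
\emph{For which rates does $\rho(t)$ tend to zero, and how fast?}

If sites were independent, the density would obey
$\rho'=\sigma\rho^2(1-\rho)-2\lambda\rho^2$, with a threshold at
$\sigma=2\lambda$ and decay of order $1/t$ below it. Field theory and
numerical work predict something different in one dimension: a larger
threshold, and decay of order $t^{-1/2}$ below it \cite{HT,CHS,HH}. To our
knowledge neither prediction has been proved.

There are two obstacles. An extra particle can destroy another one, so the
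process is not monotone. Fission changes the number of particles by one, so
there is no parity to keep a region from emptying.

\subsection{The method}

At low density, reactions come in short and isolated bursts. Each burst starts
from two particles and ends with none or one. Seen from afar, colliding
particles therefore annihilate with some probability~$\theta$ and coalesce
otherwise.

This picture alone does not give the density. It is equally consistent with
the system having lost nearly all its particles at earlier times. To exclude
that, we let annihilations release \emph{ghosts}, which walk on until they
touch a real particle. Particles and ghosts together leave no large gaps. On
the other hand, a ghost can be turned into a real particle by a local change
that affects nothing else. A large empty interval contains many ghosts, so it
can be filled in many ways, and this makes it unlikely.

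\subsection{Main results}

\subsubsection{The inactive phase}

Let $\theta=\theta(D,\lambda,\sigma)$ be the probability that the process
started from two adjacent particles reaches the empty configuration. Let $\Xi$
be the set of positions at time~$1$ of coalescing standard Brownian motions
started from every point of~$\RR$.

\begin{theorem}[Exact decay]\label{thm:inactive}
Suppose that
\begin{equation}\label{eq:region}
\sigma<2\lambda\Bigl(1+\frac{\lambda}{\max(D,\lambda)}\Bigr).
\end{equation}
Start from any translation-invariant law that is almost surely nonempty. Then
$\lambda/(\lambda+\sigma)\le\theta<1$, and as $t\to\infty$:
\begin{enumerate}
\item[(a)] the density satisfies
\[
\rho(t)\sim\frac{1}{1+\theta}\cdot\frac{1}{\sqrt{2\pi Dt}};
\]
\item[(b)] the set of occupied sites, divided by $\sqrt{2Dt}$, converges in
law to the point process obtained by keeping each point of $\Xi$ independently
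with probability $1/(1+\theta)$;
\item[(c)] the density $\rho_2$ of adjacent occupied pairs satisfies
$\int_t^\infty\rho_2(s)\,ds\asymp t^{-1/2}$.
\end{enumerate}
\end{theorem}

The amplitude in (a) lies strictly between those of annihilating walks
($\theta=1$) and coalescing walks ($\theta=0$). It tends to the former as
$\sigma\to0$, so it varies with the rates. The limit in (b) is a Pfaffian
point process \cite{TZ11,GPTZ}. Part (c) is the integrated form of the
predicted $t^{-3/2}$ law for pairs.

\subsubsection{The active phase}

Call the rates \emph{active} if $\inf_t\rho(t)>0$ when all sites are initially
occupied. Time averaging then gives a stationary law of positive density.

\begin{theorem}[Activity]\label{thm:active}
The rates are active in each of the following cases:
\begin{enumerate}
\item[(a)] $D$ and $\sigma$ are arbitrary, and $\lambda$ is small enough;
\item[(b)] $\sigma>2\lambda$, and $D$ is large enough.
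\end{enumerate}
\end{theorem}

\subsubsection{The phase diagram}

The customary parameters \cite{CHS} are $d,p\in(0,1)$, with
\[
D=d,\qquad \lambda=p(1-d),\qquad \sigma=(1-p)(1-d).
\]
The mean-field threshold is $p=1/3$. Let $p_-(d)$ be the supremum of the
active values of~$p$. Let $p_+(d)$ be the infimum of those $p$ above which the
conclusions of Theorem~\ref{thm:inactive} always hold.

\begin{corollary}
For every $d\in(0,1)$ we have $0<p_-(d)\le p_+(d)<1/3$. Both $p_-(d)$ and
$p_+(d)$ tend to $1/3$ as $d\to1$.
\end{corollary}

\begin{proof}
Condition \eqref{eq:region} holds for $p\ge1/3$ and is open.
Theorem~\ref{thm:active}(a), whose proof is uniform for $\sigma$ in a compact
subset of $(0,\infty)$, gives $p_->0$. After dividing all rates by $1-d$,
Theorem~\ref{thm:active}(b) shows that each $p<1/3$ is active for $d$ near~$1$.
\end{proof}

\subsection{Prior work}

\subsubsection{Predictions}

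Reactions that need two parents were considered by Grassberger
\cite{Grassberger}, and Jensen \cite{Jensen} introduced the model without
diffusion. Howard and T\"auber \cite{HT} argued by field theory that the
inactive phase has the decay exponent of pair annihilation. Carlon, Henkel and
Schollw\"ock \cite{CHS} defined the lattice model used here and computed its
phase diagram numerically. The large literature that followed is surveyed
in~\cite{HH}.

\subsubsection{Monotone relatives}

The closest rigorous work is by Sturm and Swart \cite{SS}. In their
cooperative branching-coalescent, pairs reproduce as above but particles
coalesce on meeting, which makes the process monotone. They proved a phase
transition, and bounds of order $t^{-1/2}$ on the density at small branching
rates. Models with cooperative births and spontaneous deaths were studied
under fast stirring by Durrett and Neuhauser \cite{DN}; see also
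\cite{Durrett26}. Our proof of Theorem~\ref{thm:active}(b) is their method,
applied to a reaction that updates two sites at once.

\subsubsection{Solvable systems and ghosts}

Coalescing Brownian motions were constructed by Arratia \cite{Arratia}. Walks
that annihilate with probability $\theta$ and otherwise coalesce are solved by
the observable $(-\theta)^N$, where $N$ counts particles in a union of
intervals \cite{TZ11,GPTZ,TZ26}. We use the same observable, although for the
PCPD it satisfies no closed equation. The device of letting removed particles
walk on as non-interacting ghosts is used by \'Sniady and Urb\'an \cite{SU},
and by \'Sniady \cite{Sniady}, to obtain determinant formulas. Here it is used
to obtain inequalities.

\subsection{Scope}

We do not prove that $p_-=p_+$, and we say nothing about the much debated
critical exponents. The region \eqref{eq:region} is smaller than the inactive
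phase seen in simulations. It enters the proof only through
Lemma~\ref{lem:dissipation}.

\subsection{Organization}

Section~\ref{sec:setup} constructs the process. Section~\ref{sec:upper} proves
the upper bounds, and Section~\ref{sec:ghosts} uses ghosts to exclude large
gaps. Section~\ref{sec:bursts} derives a heat equation for $(-\theta)^N$, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:inactive}.
Section~\ref{sec:active} proves Theorem~\ref{thm:active} and depends only on
Section~\ref{sec:setup}.

\section{Setup}\label{sec:setup}

\subsection{Marks and reactions}

Each edge $\{x,x+1\}$ carries four independent Poisson processes of
\emph{marks}. A stirring mark, of rate~$D$, exchanges the contents of the two
sites. The other marks act only if both sites are occupied. An annihilation
mark, of rate~$\lambda$, empties both. A right or left fission mark, of rate
$\sigma/2$ each, fills the site $x+2$ or $x-1$ if it is vacant.

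An edge with both sites occupied is a \emph{contact}. A \emph{reaction} is an
annihilation or fission mark on a contact, even if the fission is blocked. Its
location is the left end of the edge. Each contact reacts at rate
$\lambda+\sigma$, and the type of a reaction is independent of its time, its
location and the past.

We identify the configuration $\eta_t$ with its set of occupied sites. For a
translation-invariant law, $\rho$, $\rho_2$ and $\rho_3$ are the densities of
the patterns $1$, $11$ and $111$. Constants $c$ and $C$ may depend on the
rates and change from line to line.

\subsection{Stirring paths}

A \emph{stirring path} crosses an edge whenever it sits at one end of it at a
stirring mark. It is a simple random walk of variance $2Dt$. Each particle
rides one stirring path from birth to death, and distinct paths never share a
site.

\begin{lemma}[Stirring paths]\label{lem:stir}
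The following hold uniformly in the starting sites.
\begin{enumerate}
\item[(i)] Two distinct paths spend expected time at most $Cr\sqrt{t/D}$
within distance $r$ during $[0,t]$, where $C$ is absolute.
\item[(ii)] The increments of finitely many distinct paths converge, under
diffusive scaling, to independent Brownian motions.
\item[(iii)] Fix $0<\varepsilon<b$ and two different pairs of distinct paths.
The probability that both pairs are within distance $\delta\sqrt n$ at a
common time in $[\varepsilon n,bn]$ tends to $0$ as $n\to\infty$ and then
$\delta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The distance between two paths is a reflected simple random walk, which
gives~(i). Their predictable covariation is $-D$ times the time they spend
adjacent, so (ii) follows from the martingale central limit theorem. In (iii)
the two differences converge to a nondegenerate planar Brownian motion, even
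if the pairs share a path. This motion has a bounded density at
time~$\varepsilon$ and does not hit points.
\end{proof}

\subsection{The limit object}

Let $V_k=\{y\in\RR^{2k}:y_1<\dots<y_{2k}\}$, and put
$B(y)=\bigcup_j(y_{2j-1},y_{2j}]$. Let $U(s,y)$ be the probability that
annihilating standard Brownian motions started from $y_1,\dots,y_{2k}$ have
all disappeared by time~$s$. We use the duality \cite{Arratia,TZ11}
\begin{equation}\label{eq:arratia}
\PP\bigl(\Xi\cap B(y)=\emptyset\bigr)=U(1,y).
\end{equation}
For $k=1$ the reflection principle gives
\begin{equation}\label{eq:erf}
1-U\bigl(s,(0,x)\bigr)=\operatorname{erf}\Bigl(\frac{x}{2\sqrt s}\Bigr)
\sim\frac{x}{\sqrt{\pi s}}\qquad(x\to0).
\end{equation}

\section{Dissipation}\label{sec:upper}

In Sections~\ref{sec:upper}--\ref{sec:proof} we assume the hypotheses of
Theorem~\ref{thm:inactive}.

\subsection{A decreasing quantity}

The density need not decrease when $\sigma>2\lambda$. However, every birth
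creates a triple, and a triple blocks further births. We give triples a
discount. Put
\[
\omega=2\lambda+2\max(D,\lambda),\qquad
\kappa=\frac{\sigma}{\sigma+\omega},\qquad
\alpha=2\lambda-\frac{\sigma\omega}{\sigma+\omega}.
\]
Condition \eqref{eq:region} says exactly that $\alpha>0$.

\begin{lemma}[Dissipation]\label{lem:dissipation}
The function $F=\rho-\kappa\rho_3$ satisfies
\[
(1-\kappa)\rho\le F\le\rho,\qquad F'\le-\alpha\rho_2 .
\]
The same holds for a finite initial configuration, with expected numbers of
patterns in place of densities.
\end{lemma}

\begin{proof}
The patterns $110$ and $011$ each have density $\rho_2-\rho_3$. Hence
\begin{equation}\label{eq:rho}
\rho'=-2\lambda\rho_2+\sigma(\rho_2-\rho_3).
\end{equation}
A triple is destroyed at rate $2\lambda$ through its inner edges. Through each
outer edge it is destroyed at rate $D$ if the next site is vacant, and at rate
$\lambda$ otherwise. Therefore
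$\rho_3'\ge\sigma(\rho_2-\rho_3)-\omega\rho_3$. Subtract $\kappa$ times this
from \eqref{eq:rho}. The terms in $\rho_3$ cancel, because
$\kappa\omega=(1-\kappa)\sigma$.
\end{proof}

\subsection{Colonies}

A \emph{colony} is the process started from two adjacent particles.

\begin{lemma}[Colonies end]\label{lem:colony}
A colony has finitely many reactions, and its final size $\nu$ is $0$ or~$1$.
Moreover $\lambda/(\lambda+\sigma)\le\theta<1$ and
\begin{equation}\label{eq:neutral}
\EE(-\theta)^{\nu}=(-\theta)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dissipation}, the expected total duration of contacts is at
most $2/\alpha$. So the number of reactions is finite. Two particles remaining
forever would be adjacent for an infinite total time, by recurrence. Hence
$\nu\le1$.

The first reaction is an annihilation with probability
$\lambda/(\lambda+\sigma)$. A fission followed by an annihilation leaves one
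particle, so $\theta<1$. Finally, $\theta+(1-\theta)(-\theta)=\theta^2$.
\end{proof}

Just before its first reaction a colony again consists of two adjacent
particles. So $\nu$ has the same law if the colony is started at a reaction.

\subsection{Close pairs}

For $r\ge1$, let $\pi_r(t)$ be the probability that $\eta_t$ contains $0$ and
meets $[1,r]$. Thus $\pi_1=\rho_2$.

\begin{lemma}[Close pairs make contacts]\label{lem:close}
For all $r\ge1$ and $t\ge0$,
\[
\pi_r(t)\le C\int_t^{t+2r^2}\rho_2\le C\bigl(F(t)-F(t+2r^2)\bigr).
\]
\end{lemma}

\begin{proof}
For $x\in\eta_t$, let $T(x)$ be the time in $[t,t+2r^2]$ during which that
particle is alive and belongs to a contact. Put $T(x)=0$ for vacant~$x$. By
translation invariance, $\EE T(0)\le2\int_t^{t+2r^2}\rho_2$.

Let $x<x'$ be consecutive particles with $x'-x\le r$. With probability at
least $c$, their stirring paths become adjacent within time~$r^2$. Either both
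particles are then alive, or one has died earlier. In both cases one of them
has belonged to a contact. A contact lasts for a unit of time with probability
at least~$c$. Hence $\EE[T(x)+T(x')\mid\eta_t]\ge c$. Each particle lies in at
most two consecutive pairs, so $c\,\pi_r(t)\le2\EE T(0)$.
\end{proof}

\begin{proposition}[Upper bounds]\label{prop:upper}
For $t>0$ and $r\ge1$,
\[
\rho(t)\le\frac{C}{\sqrt t},\qquad
\int_t^\infty\rho_2\le\frac{C}{\sqrt t},\qquad
\int_t^\infty\pi_r\le\frac{Cr^2}{\sqrt t}.
\]
\end{proposition}

\begin{proof}
Gaps longer than $r$ have density at most $1/r$. With $r=2/\rho(t)$ this gives
$\pi_r(t)\ge\rho(t)/2$, and Lemma~\ref{lem:close} yields
\[
F\bigl(t+8F(t)^{-2}\bigr)\le(1-c)F(t).
\]
So $F$ falls from any level $h$ to $h/2$ within time $Ch^{-2}$. Summing over
dyadic levels proves the first bound. The second follows from
Lemma~\ref{lem:dissipation}, and the third by integrating
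Lemma~\ref{lem:close}.
\end{proof}

\section{Ghosts}\label{sec:ghosts}

This section supplies the lower bound, in the following form.

\begin{proposition}[No large gaps]\label{prop:gaps}
We have
\[
\lim_{A\to\infty}\limsup_{t\to\infty}
\PP\bigl(\eta_t\cap[0,A\sqrt t\,]=\emptyset\bigr)=0 .
\]
\end{proposition}

\subsection{Releasing a ghost}

Fix a final time~$t$.

\begin{definition}[Ghosts]
An annihilation on $\{x,x+1\}$ at time $\tau\le t$ is \emph{clean} if the five
sites $x-1,\dots,x+3$ are vacant throughout $[\tau,\min(\tau+1,t)]$. A clean
annihilation releases a \emph{ghost}. The ghost waits at $x+2$ until time
$\tau+1$, and then follows the stirring path from there. It is \emph{captured}
as soon as a site next to it is occupied.
\end{definition}

Ghosts have no effect on the process or on each other. The site of an
uncaptured ghost is vacant, since a birth there needs an occupied neighbor.
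For a finite interval $I$, let $G(I)$ be the number of uncaptured ghosts in
$I$ at time~$t$.

\subsection{Making a ghost real}

The unit of waiting time leaves room for a local change.

\begin{lemma}[Revival]\label{lem:revival}
There is $C$ such that, for all $t$ and $I$,
\[
\EE\bigl[G(I)\,\ind\{\eta_t\cap I=\emptyset\}\bigr]\le C .
\]
\end{lemma}

\begin{proof}
Suppose that $\eta_{\tau-}$ reads $01100$ on $x-1,\dots,x+3$. Remove the
particles at $x$ and $x+1$, and run the process with the marks after~$\tau$.
Let $E_{x,\tau}$ be the event that this removal is clean, that its ghost is
uncaptured and in $I$ at time $t$, and that $I$ is then empty. Put
$E_{x,\tau}=\emptyset$ if $\eta_{\tau-}$ reads anything else. By the
compensation formula for annihilation marks, the expectation in the lemma is
\[
\lambda Q,\qquad\text{where }
Q=\int_0^t\sum_x\PP(E_{x,\tau})\,d\tau .
\]

Consider the marks during $(\tau,\tau+1]$ on the four edges joining the five
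sites. They do nothing while these sites are vacant, so $E_{x,\tau}$ does not
depend on them. Let $E'_{x,\tau}$ be the event that there is exactly one such
mark, and that it is an annihilation mark on $\{x,x+1\}$. This event is
independent of $E_{x,\tau}$, and has probability
$q=\lambda e^{-4(D+\lambda+\sigma)}$.

Now suppose that both events occur, and that the actual mark on $\{x,x+1\}$ at
time $\tau$ is a right fission mark. A particle is born at $x+2$, and its two
parents annihilate by time $\tau+1$. Until then the sites $x-1$ and $x+3$ are
vacant, so the rest of the process is unaffected. Afterwards the new particle
follows the path of the ghost. It never has an occupied neighbor, so it
neither reacts nor blocks a fission. At time $t$ it is therefore the rightmost
particle of~$I$. This is also true if $t<\tau+1$.

At most one fission gives birth to the rightmost particle of $I$. The
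compensation formula for right fission marks now gives $(\sigma/2)qQ\le1$.
\end{proof}

\subsection{Particles and ghosts leave no gaps}

\begin{proof}[Proof of Proposition~\ref{prop:gaps}]
Fix $t_0<t$. The configuration $\eta_{t_0}$ is almost surely nonempty. Indeed,
there are infinitely many initial particles, and some of them see no mark on
their two edges before~$t_0$.

For a site $z$, start a \emph{tracer} $Y$ at time $t_0$ on a particle nearest
to~$z$. The tracer rides its particle. If the particle is annihilated on
$\{x,x+1\}$, the tracer moves to $x+2$ and waits for up to one unit of time.
If one of $x-1,\dots,x+3$ is occupied during the wait, the tracer at once
jumps onto that particle. Otherwise it follows the ghost, and at capture it
jumps onto the neighboring particle. At time $t$ the tracer is on a particle
or on an uncaptured ghost.

Put $R=\sup_{t_0\le s\le t}|Y_s-z|$. This is finite, because each move of the
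tracer is caused by a mark within bounded distance. Its stirring steps form a
martingale $M$ with $\EE M_t^2\le2Dt$. Its other steps add up to at most $5$
for each annihilation of a particle that it rides.

Let $a(x)$ be the number of annihilations on $\{x,x+1\}$ after time~$t_0$.
This sequence is stationary, with mean at most $Ct_0^{-1/2}$ by
Proposition~\ref{prop:upper}. By the maximal ergodic inequality, outside an
event of probability $Ct_0^{-1/2}$,
\[
\sum_{|x-z|\le r}a(x)\le\frac{2r+1}{20}\qquad\text{for every }r\ge0 .
\]
Taking $r=R+1$ gives $R\le|Y_{t_0}-z|+\sup|M|+(2R+3)/4$. Hence
$R\le2|Y_{t_0}-z|+2\sup|M|+2$. By Doob's inequality, for every $b>0$,
\[
\limsup_{t\to\infty}\PP\bigl(R>b\sqrt t/3\bigr)\le
\beta:=Ct_0^{-1/2}+Cb^{-2}.
\]

Divide an interval $I$ of length $kb\sqrt t$ into $k$ equal blocks, and start
a tracer from the center of each. With probability at least $1-2\beta-o(1)$,
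at least $k/2$ tracers stay in their own blocks. If in addition $I$ is empty
at time $t$, then $G(I)\ge k/2$. Lemma~\ref{lem:revival} gives
\[
\limsup_{t\to\infty}\PP(\eta_t\cap I=\emptyset)\le2\beta+2C/k .
\]
The right-hand side is small when $t_0$, $b$ and $k$ are large.
\end{proof}

\section{Bursts and the heat equation}\label{sec:bursts}

\subsection{The observable}

Let $n\to\infty$ be the time scale and $\ell=\sqrt{2Dn}$ the space scale. For
$y$ in the closure of $V_k$, put
\[
S_t(y)=(-\theta)^{|\eta_t\cap\ell B(y)|},\qquad u_n(s,y)=\EE S_{ns}(y).
\]
The measures $\mu_n(ds)=n^{3/2}\rho_2(ns)\,ds$ are locally bounded on
$(0,\infty)$, by Proposition~\ref{prop:upper}. Pass to a subsequence along
which they converge vaguely to a measure~$\mu$. Call $s>0$ \emph{regular} if
it is not an atom of~$\mu$. Brackets denote integration over~$y$.

\begin{proposition}[Approximate heat equation]\label{prop:heat}
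For regular $s_0<s_1$ and $\varphi\in C_c^\infty(V_k)$,
\[
\langle\varphi,u_n(s_1)\rangle-\langle\varphi,u_n(s_0)\rangle
-\frac12\int_{s_0}^{s_1}\langle\Delta\varphi,u_n(s)\rangle\,ds
\longrightarrow0 .
\]
\end{proposition}

The proof occupies this section, and constants may now depend on $\varphi$,
$s_0$ and~$s_1$. Choose $L$ so that $\varphi$ is supported in $(-L,L)^{2k}$,
and put
\[
W_i=[-(L+i)\ell,(L+i)\ell],\qquad i=0,1,2.
\]
By Proposition~\ref{prop:upper}, the expected number of reactions in $W_2$
after time $ns_0$ is bounded.

\subsection{The contribution of stirring}

The value $S_t(y)$ depends on $y$ through the integers
$z_i=\lfloor\ell y_i\rfloor$, which are far apart on the support of~$\varphi$.
Stirring changes it only at the edges $\{z_i,z_i+1\}$. If such an edge holds
at most one particle, then moving the particle across it has the same effect
as moving the endpoint the other way. The edge then contributes
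\[
D\bigl(S_t(z+e_i)+S_t(z-e_i)-2S_t(z)\bigr)
\]
to the generator. If the edge is a contact, this formula has a bounded error.

Since $D/\ell^2=1/(2n)$, summation by parts gives
\begin{equation}\label{eq:decomp}
\langle\varphi,S_{ns_1}\rangle-\langle\varphi,S_{ns_0}\rangle
=\frac12\int_{s_0}^{s_1}\langle\Delta\varphi,S_{ns}\rangle\,ds+M_n+J_n+E_n .
\end{equation}
Here $M_n$ is the compensated sum of the stirring jumps, $J_n$ is the sum of
the jumps due to reactions, and
$\EE|E_n|\le o(1)+C\int_{ns_0}^\infty\rho_2\to0$.

Stirring jumps have size $O(1/\ell)$. Their expected rate is $O(\ell\rho)$,
which is bounded. So $M_n$ is centered and bounded in $L^2$. By
\eqref{eq:decomp}, the family $J_n$ is uniformly integrable. It remains to
prove that $\EE J_n\to0$.

\subsection{A centered sum}

Call a reaction in $W_1$ at a time $\tau\in(ns_0,ns_1]$ \emph{fresh} if there
is no reaction in $W_1$ during $[\tau-n^{1/4},\tau)$. For a fresh reaction
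at~$x$, run the colony formed by its two particles alone, with the same marks,
starting just before~$\tau$. Let $\nu'$ be its size at time $\tau+n^{1/4}$,
and set
\[
\zeta=(-\theta)^{\nu'-2}-1,\qquad
w=\int\varphi(y)\,\ind\{x\in\ell B(y)\}\,S_{\tau-}(y)\,dy .
\]
Both variables are bounded. Given $\tau$, $x$ and the past before $\tau$, the
variable $\zeta$ has a deterministic mean $m_n$. By Lemma~\ref{lem:colony},
$m_n\to0$. Each $\zeta$ is known before the next fresh reaction. Therefore
\[
\tilde J_n=\sum_{\text{fresh reactions}}w\,(\zeta-m_n)
\]
is a sum of martingale differences. It is centered and bounded in $L^2$.
Proposition~\ref{prop:heat} now follows from the next lemma, by uniform
integrability.

\subsection{Bursts are isolated}

\begin{lemma}\label{lem:bursts}
We have $J_n-\tilde J_n\to0$ in probability.
\end{lemma}

\begin{proof}
We work in the time interval $[ns_0,n(s_1+1)]$. A \emph{visitor} is a particle
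that lies in $W_2$ at some time in this interval. Its \emph{entrance time} is
the first such time. We list visitors in order of entrance, and let their
stirring paths run on after their deaths.

Particles that are present at time $ns_0$ or born later have intensity at most
$\rho(ns_0)+\sigma\int_{ns_0}^\infty\rho_2\le Cn^{-1/2}$. Each then rides a
random walk whose expected range is $O(\sqrt n)$. By translation invariance,
the expected number of visitors is bounded.

\medskip\noindent\textbf{Step 1: a good event.}
Fix $\gamma>0$. Choose $K$ so that, outside an event of probability $\gamma$,
there are fewer than $K$ visitors and reactions in $W_2$ altogether. Since
$s_0$ and $s_1$ are regular, we can choose $\varepsilon_0<1/4$ so that, for
large $n$ and outside an event of probability $\gamma$, no reaction occurs in
$W_2$ within time $2\varepsilon_0n$ of $ns_0$ or $ns_1$.

For $j=0,\dots,K^2$, choose first $\delta_j<1/2$ and then
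$\varepsilon_{j+1}<\varepsilon_j/4$ so that, for large $n$, each of the
following statements about the first $K$ visitors fails with probability at
most $\gamma2^{-j}$.
\begin{enumerate}
\item[(A$_j$)] At every time, among the distinct paths of visitors that
entered at least $\varepsilon_jn$ earlier, at most one pair is within distance
$\delta_j\ell$.
\item[(B$_j$)] After entrance, no path moves by more than
$\delta_j\ell/(10K)$ within time $2\varepsilon_{j+1}n$.
\end{enumerate}
This is possible by Lemma~\ref{lem:stir} and the strong Markov property at
entrance times. With probability tending to one, two further statements hold.
No visitor moves by more than $n^{1/3}$ within time $n^{1/4}$, and every fresh
reaction has $\nu'\le1$. We work on the intersection of all these events. Its
probability is at least $1-6\gamma-o(1)$.

\medskip\noindent\textbf{Step 2: grouping the times.}
Consider the time $ns_0$, the entrance times, and the times of reactions
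in~$W_2$. They have fewer than $K^2$ pairwise differences. So for some
$j\le K^2$ no difference lies in $(\varepsilon_{j+1}n,\varepsilon_jn]$. The
times then fall into groups of duration at most $\varepsilon_{j+1}n$,
separated by more than $\varepsilon_jn$. The group of $ns_0$ contains no
reaction.

Only groups containing a reaction before time $ns_1$ and within distance $2$
of $W_0$ contribute to $J_n$ or $\tilde J_n$. Fix such a group. Let $t_*$ be
its first time, and let $P=[t_*,t_*+2\varepsilon_{j+1}n]$. Call the particles
in $W_2$ just before $t_*$ \emph{veterans}. They entered more than
$\varepsilon_jn$ earlier. By (A$_j$), at most one pair of veterans is within
distance $\delta_j\ell$.

\medskip\noindent\textbf{Step 3: the group contains one colony.}
Trace a particle that lies in $W_2$ during $P$ backward in time, passing to
the nearer parent at each birth. After fewer than $K$ generations we reach a
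veteran, or an entrance within distance $3$ of an end of~$W_2$. Call that
veteran or that end the \emph{origin} of the particle. By (B$_j$), the
particle is within distance $\delta_j\ell/5$ of its origin.

Particles can therefore interact only if their origins are within distance
$\delta_j\ell/2$. A reaction in $W_1$ involves only particles whose origins
are veterans far from the ends of~$W_2$. The first reaction involving such a
veteran needs a particle of another origin. So the veteran belongs to the
unique close pair.

It follows that all reactions in $W_1$ during $P$ occur among this pair and
its descendants, and that no other particle comes near them. They evolve as a
colony. This colony stays in $W_1$, since it has a reaction near~$W_0$. Its
first reaction, at time $\tau$ and location $x$, is fresh. Because $\nu'\le1$,
its other reactions occur by time $\tau+n^{1/4}$, and none of them is fresh.

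\medskip\noindent\textbf{Step 4: adding the jumps.}
During $[\tau,\tau+n^{1/4}]$, every particle in $W_1$ stays within distance
$K(n^{1/3}+2)$ of the position of some veteran at time~$\tau-$. Discard those
$y$ for which some $\ell y_i$ is within twice this distance of such a
position. They form a set of measure $o(1)$ in the support of~$\varphi$.

For every other $y$, no particle crosses an endpoint of $\ell B(y)$, and the
colony lies entirely inside or entirely outside this set. The jumps of
$S_t(y)$ caused by the colony therefore add up to
$\ind\{x\in\ell B(y)\}\,S_{\tau-}(y)\,\zeta$. So the group contributes
$w\zeta+o(1)$ to $J_n$, and $w(\zeta-m_n)$ to $\tilde J_n$. There are at most
$K$ groups, and $\gamma$ was arbitrary.
\end{proof}

\section{Proof of the decay theorem}\label{sec:proof}

\subsection{Identifying the limit}

\begin{lemma}\label{lem:limit}
Along the subsequence of Section~\ref{sec:bursts}, we have
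$u_n(s,y)\to U(s,y)$ for all regular $s$, all $k$ and all $y\in V_k$.
\end{lemma}

\begin{proof}
Moving an endpoint changes $S_t$ only if it passes a particle. By
Proposition~\ref{prop:upper},
\begin{equation}\label{eq:lip}
|u_n(s,y)-u_n(s,y')|\le C_ks^{-1/2}\bigl(|y-y'|+1/\ell\bigr).
\end{equation}
Take a further subsequence along which, for every $k$, the functions $u_n$
converge weak-$*$ in $L^\infty$, and also pointwise in $y$ at one regular
time. By Proposition~\ref{prop:heat} and \eqref{eq:lip}, they converge
pointwise at every regular time. At these times the limit agrees with a
bounded weak solution $u$ of $\partial_su=\frac12\Delta u$ on
$(0,\infty)\times V_k$. Such a solution is smooth.

By \eqref{eq:lip}, $u$ extends continuously to the boundary of $V_k$ for
$s>0$. Where $y_i=y_{i+1}$, it equals the corresponding function with these
two coordinates deleted, because $u_n$ does. For $k=0$ the function is~$1$.

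To find the initial value, divide $(y_1,y_2]$ into $m$ equal intervals. If all
of them are occupied after scaling by $\ell$, then $|S_{ns}(y)|\le\theta^m$.
Each has length of order $\sqrt{ns}/(m\sqrt s)$. Proposition~\ref{prop:gaps}
gives $\limsup_{s\to0}|u(s,y)|\le\theta^m$, locally uniformly in~$V_k$. Since
$\theta<1$, the initial value is zero.

Run Brownian motion from $y$ until it leaves $V_k$, and apply optional
stopping. By induction on $k$, this gives $u=U$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:inactive}]
The bounds on $\theta$ are in Lemma~\ref{lem:colony}.

\medskip\noindent\emph{The density.}
Fix $x>0$, put $r=\lfloor x\ell\rfloor$, and let $N=|\eta_{ns}\cap[1,r]|$. Then
\[
\bigl|1-(-\theta)^N-(1+\theta)N\bigr|\le4(N-1)^+,
\qquad \EE(N-1)^+\le r\pi_r(ns).
\]
For $0<s_0<s_1$, Proposition~\ref{prop:upper} therefore gives
\[
\int_{s_0}^{s_1}\bigl|1-u_n(s,(0,x))-(1+\theta)r\rho(ns)\bigr|\,ds
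\le Cs_0^{-1/2}x^3 .
\]
By Lemma~\ref{lem:limit}, every sequence has a subsequence along which
$u_n\to U$ for almost every~$s$. Let $n\to\infty$, divide by $x$, and let
$x\to0$. By \eqref{eq:erf},
\[
\int_{s_0}^{s_1}\ell\rho(ns)\,ds\longrightarrow
\int_{s_0}^{s_1}\frac{ds}{(1+\theta)\sqrt{\pi s}} .
\]
The same holds for $F$, since $\int_{s_0}^{s_1}\ell\rho_3(ns)\,ds=O(1/n)$. As
$F$ is monotone,
\begin{equation}\label{eq:F}
F(t)\sim\frac{1}{(1+\theta)\sqrt{2\pi Dt}} .
\end{equation}
Lemma~\ref{lem:close} now gives
$\rho_3(t)\le\pi_1(t)\le C(F(t)-F(t+2))=o(t^{-1/2})$. This proves~(a).

\medskip\noindent\emph{The point process.}
We have $\alpha\,\mu_n[s_0,s_1]\le\sqrt n\,(F(ns_0)-F(ns_1))$. By
\eqref{eq:F}, no limit $\mu$ has atoms. Hence $u_n(1,y)\to U(1,y)$ along the
full sequence.

The point processes $\eta_n/\ell$ are tight, by~(a). Let $X$ be a limit. Its
intensity is bounded, so it does not charge fixed points, and
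\begin{equation}\label{eq:X}
\EE(-\theta)^{X(B(y))}=U(1,y).
\end{equation}
It is also simple, since Lemma~\ref{lem:close} and \eqref{eq:F} give
$\limsup_n\ell\pi_{\varepsilon\ell}(n)\le C\varepsilon^2$. The thinning of
$\Xi$ satisfies \eqref{eq:X} too. This follows from \eqref{eq:arratia},
because each point of $\Xi$ in $B(y)$ contributes an independent factor of
mean zero.

Finally, \eqref{eq:X} determines the law of a simple point process. Take
disjoint bounded intervals $I_j$ and numbers $z_j\in[0,1]$. Cut the intervals
into small cells. Form $B$ by keeping each cell of $I_j$ independently with
probability $(1-z_j)/(1+\theta)$. As the cells shrink, the average of
$(-\theta)^{X(B)}$ over $B$ tends to $\prod_jz_j^{X(I_j)}$. This proves~(b).

\medskip\noindent\emph{Pairs.}
The upper bound in (c) is in Proposition~\ref{prop:upper}. By \eqref{eq:rho},
$\rho(t)\le2\lambda\int_t^\infty\rho_2$, which gives the lower bound.
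\end{proof}

\section{The active phase}\label{sec:active}

We no longer assume \eqref{eq:region}.

\subsection{Blocks}

We use the comparison with oriented percolation in the following form
\cite[Section~4]{Durrett95}. For every $k$ there is $\varepsilon_k>0$ with this
property. Let $H$ be a set of nonempty configurations on $[-L,L]$ that
contains the full one. Call a site $z$ \emph{good} if the configuration around
$z$ lies in~$H$. Suppose that for each configuration in which $0$ is good
there is an event, of probability at least $1-\varepsilon_k$ and determined by
the marks in $[-kL,kL]\times[0,T]$, on which both $\pm L$ are good at
time~$T$. Then, from the full configuration, the probability that $0$ is good
at time $2jT$ is bounded away from zero.

Since $\rho'\ge-2\lambda\rho$ by \eqref{eq:rho}, the rates are then active.

\subsection{Rare annihilation}

\begin{proof}[Proof of Theorem~\ref{thm:active}(a)]
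Choose $\gamma\in(0,1]$ so small that
\[
2D(\cosh\gamma-1)\le\beta:=\tfrac{\sigma}{8}(1-e^{-\gamma}).
\]
For $z\in\RR$, weigh the vacancies near $z$ by
$Z(z,\eta)=\sum_{x\notin\eta}e^{-\gamma|x-z|}$. Fix a small
$\varepsilon<1/3$. Call $z$ good if
$Z(z,\eta\cap[z-L,z+L])\le\varepsilon$.

Suppose that $0$ is good. Let $\xi_t$ be the process that ignores annihilation
marks and deletes every particle outside $[-2L,2L]$. Put $z_t=\beta t/\gamma$,
$T=\gamma L/\beta$ and $Z_t=Z(z_t,\xi_t)$. Stirring contributes at most
$\beta Z_t$ to the drift of $Z_t$, and so does the motion of the center.

While $Z_t<e^{-\gamma}$, the sites $\lfloor z_t\rfloor$ and
$\lfloor z_t\rfloor+1$ are occupied. The first vacancy on each side is then
next to a contact, so it is filled at rate at least $\sigma/2$. It carries at
least a fraction $1-e^{-\gamma}$ of the weight on its side. Hence fission
contributes at most $-4\beta Z_t$. Deleting particles outside the box changes
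these bounds by $O(e^{-\gamma L})$. So for $t\le T$, until $Z_t$ reaches
$e^{-\gamma}$, its drift is at most
\[
-2\beta Z_t+Ce^{-\gamma L}.
\]

By optional stopping, $Z_t$ reaches $e^{-\gamma}$ before $T$ with probability
at most $3\varepsilon+o(1)$, as $L\to\infty$. The expectation of $Z_T$ on the
complementary event tends to zero. The same applies to the center $-z_t$. So,
for large $L$, both $\pm L$ are good for $\xi_T$ with probability at least
$1-7\varepsilon$.

Fix such an $L$. For small $\lambda$, with probability at least
$1-\varepsilon$ there is no annihilation mark before time $T$ on an edge
meeting the box. Then $\eta_T\supseteq\xi_T$, because stirring and fission are
monotone. Taking $8\varepsilon\le\varepsilon_3$ completes the proof. The
same monotonicity shows that these choices work for every larger~$\sigma$.
\end{proof}

\subsection{Fast diffusion}

Fix $\sigma>2\lambda$ and put $v_*=1-2\lambda/\sigma$. For a configuration
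$\eta$, let $v^\eta$ be the solution of
\begin{equation}\label{eq:pde}
\partial_tv=\partial_x^2v+\sigma v^2(v_*-v),\qquad
v(0,x)=\eta\bigl(\lfloor x\sqrt D\rfloor\bigr).
\end{equation}

\begin{lemma}[Mean-field limit]\label{lem:meanfield}
Fix $T>0$. As $D\to\infty$, uniformly in $\eta$ and in sites $x\ne x'$,
\[
\EE_\eta\eta_T(x)-v^\eta\bigl(T,x/\sqrt D\bigr)\to0,\qquad
\operatorname{Cov}_\eta\bigl(\eta_T(x),\eta_T(x')\bigr)\to0 .
\]
\end{lemma}

\begin{proof}
Follow stirring paths backward from $(x,T)$ and $(x',T)$. When a path meets an
annihilation or fission mark that could change its site, start new paths from
the other sites that the mark reads. Annihilation marks are met at rate
$2\lambda$. They add one path, and replace a value $a$ by $a(1-b)$. Fission
marks are met at rate~$\sigma$. They add two paths, and replace $a$ by
$\max(a,bc)$. The number of paths is dominated by a branching process that
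does not depend on~$D$.

By Lemma~\ref{lem:stir}(i), with probability tending to one no path meets such
a mark while another path is within distance~$2$. The exploration is then a
pair of trees. By Lemma~\ref{lem:stir}(ii), after dividing space by $\sqrt D$,
these converge to independent branching Brownian motions with
generator~$\partial_x^2$.

To handle rough $\eta$, stop the exploration at time $\varepsilon$. The
probability that some path later branches, or that two paths later become
adjacent, tends to zero as $D\to\infty$ and then $\varepsilon\to0$. Outside
this event the paths can be coupled to finish as independent walks. The values
that such walks read at time $0$ are conditionally independent. For fixed
$\varepsilon$, their means are uniformly close to the heat evolution of
$v^\eta(0,\cdot)$, which is Lipschitz uniformly in~$\eta$.

So $\eta_T(x)$ and $\eta_T(x')$ are asymptotically the outputs of two
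independent Brownian trees. Conditioning on the first branching shows that the
mean output solves the heat equation with the reaction term
$-2\lambda v^2+\sigma v^2(1-v)$. This is \eqref{eq:pde}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:active}(b)]
On $[0,v_*]$, the reaction term in \eqref{eq:pde} is at least
$\sigma v(v-v_*/4)(v_*-v)$. This cubic is bistable and has positive integral.
By the spreading theorem of Fife and McLeod \cite{FM} and the comparison
principle, there are $L_0,c_0,T_0>0$ with the following property. If a
solution with values in $[0,1]$ starts at or above $v_*/2$ on $[-L_0,L_0]$,
then $v(t,x)\ge4v_*/5$ whenever $t\ge T_0$ and $|x|\le c_0t$.

Divide $[-L_0-1,L_0+1]$ into equal cells of length $h$, and multiply them
by~$\sqrt D$. Call $0$ good if every cell has particle density at least
$3v_*/5$. Choose $s>0$ small and then $h$ small compared with $\sqrt s$. Since
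the reaction term is bounded, goodness implies $v^\eta(s,\cdot)\ge v_*/2$ on
$[-L_0,L_0]$, for large~$D$. So for large $L$ and $T=s+2L/c_0$, we have
$v^\eta(T,\cdot)\ge4v_*/5$ on $[-2L,2L]$.

Consider the translated cells around $\pm\lfloor L\sqrt D\rfloor$. Their
number does not depend on $L$ or~$D$. By Lemma~\ref{lem:meanfield} and
Chebyshev's inequality, all of them have density at least $7v_*/10$ at time
$T$, with probability tending to one as $D\to\infty$.

It remains to localize this event. The backward exploration from a site of
these cells leaves $[-kL\sqrt D,kL\sqrt D]$ with limiting probability at most
\[
C\exp\bigl(CT-(k-2)^2L^2/(4T)\bigr).
\]
For a fixed large $k$, this tends to zero as $L\to\infty$. By Markov's
inequality, with probability close to one, such sites make up at most a
fraction $v_*/10$ of each cell.

Take as block event the event that, in each cell, at least a fraction $3v_*/5$
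of the sites have an exploration that stays in the box and gives the
value~$1$. Given $\eta$, it depends only on marks in or next to the box, and
it makes both sites $\pm\lfloor L\sqrt D\rfloor$ good. Its probability exceeds
$1-\varepsilon_{k+1}$ when $L$, and then $D$, are large.
\end{proof}

\end{document}
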